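\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Elementary proofs of Denjoy-Wolff theorems\\
for Hilbert's and Thompson's metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the Denjoy-Wolff type theorems of Lemmens, Lins,
Nussbaum and Wortel for mappings on the interior of a normal cone, in finite and
in infinite dimensions. A recursive inequality for a single sequence of real
numbers takes the place of horofunctions, approximate eigenvectors and Ca\l ka's
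theorem. For Hilbert's metric the argument also removes several compactness
assumptions.
\end{abstract}

\section{Introduction}

If a holomorphic self-mapping of the open unit disc has no fixed point, then, by
the theorem of Denjoy and Wolff, its iterates converge to a single point of the
unit circle. Beardon \cite{Bea} and Karlsson \cite{Ka} showed that much of this
behaviour depends only on the mapping being \emph{nonexpansive}, that is,
$1$-Lipschitz, for a suitable metric. For Hilbert's cross-ratio metric on a
convex domain one cannot expect convergence to a point, and Karlsson and
Nussbaum proposed the following substitute; see \cite{Khb,Nu}.

\begin{conjecture}\label{con}
Let $\Sigma$ be a bounded, open, convex subset of $\mathbb{R}^n$, and let
$g\colon\Sigma\to\Sigma$ be nonexpansive under Hilbert's metric and fixed point
free. Then one convex subset of $\partial\Sigma$ contains the accumulation
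points of all orbits of $g$.
\end{conjecture}

The conjecture holds for strictly convex domains \cite{Bea} and for polytopes
\cite{Li1}. Lemmens, Lins, Nussbaum and Wortel \cite{LLNW} proved it, with no
restriction on the shape of the domain, for a class of mappings coming from
nonlinear Perron-Frobenius theory. Let $C$ be a closed cone with nonempty
interior $C^\circ$ in a finite dimensional space, let $\psi$ be a linear
functional that is positive on $C\setminus\{0\}$, and put
$\Sigma_\psi^\circ:=\{x\in C^\circ\colon\psi(x)=1\}$. Every order-preserving
homogeneous mapping $f\colon C^\circ\to C^\circ$ induces a Hilbert's metric
nonexpansive mapping
\begin{equation}\label{eq:g}
g(x):=\frac{f(x)}{\psi(f(x))}\qquad(x\in\Sigma_\psi^\circ).
\end{equation}
We write $\mathcal{O}(x;f):=\{f^k(x)\colon k\geq0\}$ for the orbit of $x$, and
$\omega(x;f)$ for the set of norm limits of subsequences of $(f^k(x))_k$. The
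spectral radius $r_{C^\circ}(f)$ is recalled in Section \ref{sec:radius}. The
main theorem of \cite{LLNW} reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{LLNW}}]\label{thm:H}
With $C$ and $\psi$ as above, let $f\colon C^\circ\to C^\circ$ be
order-preserving, homogeneous and fixed point free, with $r_{C^\circ}(f)=1$.
Assume that some $u\in C^\circ$ satisfies one of the conditions
\begin{enumerate}[(a)]
\item the norm closure of $\mathcal{O}(u;f)$ is compact;
\item $\|f^k(u)\|\to\infty$ as $k\to\infty$.
\end{enumerate}
Then a convex subset of the relative boundary $\partial\Sigma_\psi^\circ$
contains $\omega(x;g)$ for every $x\in\Sigma_\psi^\circ$, where $g$ is given by
\eqref{eq:g}.
\end{theorem}

It has a companion for Thompson's metric \cite{Tho}.

\begin{theorem}[{\cite[Theorem 1.3]{LLNW}}]\label{thm:T}
With $C$ as above, let $f\colon C^\circ\to C^\circ$ be nonexpansive under
Thompson's metric and fixed point free. If some orbit of $f$ has compact norm
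closure, then a convex subset of $\partial C$ contains $\omega(x;f)$ for every
$x\in C^\circ$.
\end{theorem}

The purpose of this paper is to give elementary proofs of both theorems and of
their Banach space versions \cite[Theorems 3.2, 7.1 and 7.3]{LLNW}; see Theorems
\ref{thm:Tgen} and \ref{thm:Hgen}. (Numbers refer to the arXiv version of
\cite{LLNW}.)

In \cite{LLNW} the proof of Theorem \ref{thm:T}, on which case (a) of Theorem
\ref{thm:H} is based, combines Ca\l ka's theorem \cite{Ca} with weak* limits of
three families of functionals. Case (b) is reached by perturbing $f$,
constructing eigenvectors of the perturbations, proving that their eigenvalues
converge to $r_{C^\circ}(f)$, and deriving a Wolff type theorem for Funk
horofunctions. Both cases also invoke results from \cite{Nu}.

Here we only follow the least number $b_k$ such that $u\leq b_kf^k(u)$. If a
convex combination of finitely many points of the orbit dominates a multiple of
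$u$, then $b_k$ can be estimated by a fixed number of its predecessors. In the
setting of Theorem \ref{thm:T} this makes $(b_k)_k$ bounded, which produces a
fixed point. In case (b) of Theorem \ref{thm:H} it makes $b_k$ tend to $0$,
which is incompatible with $r_{C^\circ}(f)=1$. Case (a) follows from
monotonicity. The only substantial results that we quote are the Hahn-Banach
separation theorem and Brouwer's fixed point theorem.

Several ingredients have a history. Comparing two points of an orbit by shifting
both back in time is the basic step in Karlsson's argument \cite{Ka}. It is
combined with precompactness of the orbit in \cite[Proposition 3.3]{LLNW}, which
is the closest relative of our proof in Section \ref{sec:T}. The monotonicity
argument for case (a) is a variant of \cite[Remark 7.2]{LLNW}, where the orbits
are assumed to be precompact and to accumulate only on $\partial C$. The
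functional in Proposition \ref{prop:phi} is a \emph{weak upper bound} in the
sense of Chodrow, Franks and Lins \cite{CFL}, who found one for polyhedral
cones. Under a compactness assumption such a bound is given by
\cite[Corollary 6.3]{LLNW}, and it is used there for case (b), as it is here.
For related functionals see \cite{GV,KN,Li2}. What we add is the recursion in
Lemma \ref{lem:rec} and its two applications.

Section \ref{sec:pre} contains the notation and two lemmas, and Section
\ref{sec:T} deals with Thompson's metric. Theorem \ref{thm:H} is proved in
Sections \ref{sec:radius} and \ref{sec:H}, which do not depend on Section
\ref{sec:T}.

\section{Preliminaries}\label{sec:pre}

From now on $C$ is a closed convex cone, with $C\cap(-C)=\{0\}$ and nonempty
interior, in a real Banach space $X$, and $x\leq y$ means that $y-x\in C$. We
assume that $C$ is \emph{normal}: for some $\kappa>0$, the inequalities
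$0\leq x\leq y$ imply $\|x\|\leq\kappa\|y\|$. This is automatic in finite
dimensions \cite[Lemma 1.2.5]{LN}. For $u\in C^\circ$ the \emph{order unit norm}
\[
\|x\|_u:=\min\{\lambda\geq0\colon-\lambda u\leq x\leq\lambda u\}
\]
is equivalent to $\|\cdot\|$. Indeed, its unit ball is a neighbourhood of $0$
because $u$ is an interior point, and is bounded because $C$ is normal.

For $x\in C$ and $y\in C^\circ$ let
$M(x/y):=\min\{\beta\geq0\colon x\leq\beta y\}$. \emph{Thompson's metric} on
$C^\circ$ is
\[
d(x,y):=\log\max\{M(x/y),M(y/x)\}.
\]
The closed ball of radius $\log\beta$ about $y$ is the order interval
$\{x\colon\beta^{-1}y\leq x\leq\beta y\}$. Hence balls are convex, and
comparison with $\|\cdot\|_y$ shows that $d$ induces the norm topology on
$C^\circ$.

A mapping $f\colon C^\circ\to C^\circ$ is \emph{order-preserving} if $x\leq y$
implies $f(x)\leq f(y)$, and \emph{homogeneous} if $f(tx)=tf(x)$ for all $t>0$.
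If it has both properties, then
\begin{equation}\label{eq:mon}
x\leq\beta y\quad\Longrightarrow\quad f^n(x)\leq\beta f^n(y)
\qquad(x,y\in C^\circ,\ n\geq0),
\end{equation}
and in particular $f$ is nonexpansive under $d$.

The next definition is taken from \cite[Definition 3.1]{LLNW}.

\begin{definition}
A continuous mapping $f\colon C^\circ\to C^\circ$ has the \emph{fixed point
property} if every nonempty, closed, bounded, convex subset $D$ of $(C^\circ,d)$
with $f(D)\subseteq D$ contains a fixed point of $f$.
\end{definition}

In finite dimensions the closed balls of $d$ are compact, so every continuous
$f$ has this property by Brouwer's theorem.

Given $f\colon C^\circ\to C^\circ$ and $u\in C^\circ$, we shall always write
\[
x_k:=f^k(u),\qquad a_k:=M(x_k/u)=\|x_k\|_u,\qquad b_k:=M(u/x_k)
\qquad(k\geq0).
\]
Thus $d(x_k,u)=\log\max\{a_k,b_k\}$. Our first lemma is the standard asymptotic
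centre argument; compare \cite{Ed} and \cite[Theorem 3.11]{Nu}.

\begin{lemma}\label{lem:fix}
Let $f\colon C^\circ\to C^\circ$ be nonexpansive under $d$ and have the fixed
point property. If $(a_k)_k$ and $(b_k)_k$ are bounded, then $f$ has a fixed
point.
\end{lemma}

\begin{proof}
The function $\rho(y):=\limsup_kd(y,x_k)$ is finite and $1$-Lipschitz on
$(C^\circ,d)$, and $\rho(f(y))\leq\rho(y)$. So
$D:=\{y\in C^\circ\colon\rho(y)\leq\rho(u)\}$ is nonempty, closed and invariant
under $f$. It is convex because balls are convex, and it is bounded because
$d(y,u)\leq\rho(y)+\rho(u)$. Hence $D$ contains a fixed point.
\end{proof}

The second lemma is the recursion mentioned in the introduction.

\begin{lemma}\label{lem:rec}
Let $I\subseteq\{1,\ldots,N\}$, $K\geq0$ and $c>\theta\geq0$. Suppose that
$cu\leq w$ for some convex combination $w$ of the points $x_n$ with $n\in I$,
and that
\begin{equation}\label{eq:hyp}
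M(x_n/x_k)\leq K+\theta\max_{k-N\leq l<k}b_l
\qquad\text{for all }n\in I\text{ and }k\geq N.
\end{equation}
Then $\limsup_kb_k\leq K/(c-\theta)$.
\end{lemma}

\begin{proof}
Let $k\geq N$ and denote the right hand side of \eqref{eq:hyp} by $\beta_k$. As
$x_n\leq\beta_kx_k$ for all $n\in I$, we have $cu\leq w\leq\beta_kx_k$.
Therefore
\[
c\,b_k\leq K+\theta\max_{k-N\leq l<k}b_l.
\]
By induction, no $b_k$ exceeds $\max\{b_0,\ldots,b_{N-1},K/(c-\theta)\}$. So
$b:=\limsup_kb_k$ is finite, and the same inequality gives $cb\leq K+\theta b$.
\end{proof}

\section{The Denjoy-Wolff theorem for Thompson's metric}\label{sec:T}

The following result is \cite[Theorem 3.2]{LLNW}. It includes Theorem
\ref{thm:T}, since normality and the fixed point property are automatic in
finite dimensions.

\begin{theorem}\label{thm:Tgen}
Let $C$ be a normal closed cone with nonempty interior in a Banach space. Let
$f\colon C^\circ\to C^\circ$ be nonexpansive under $d$, have the fixed point
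property, and have no fixed point. If $\mathcal{O}(u;f)$ has compact norm
closure for some $u\in C^\circ$, then the convex hull of
$\bigcup_{x\in C^\circ}\omega(x;f)$ is contained in $\partial C$.
\end{theorem}

\begin{proof}
The convex hull lies in $C$. Suppose that it contains a point
$\zeta=\sum_{j=1}^s\lambda_j\zeta_j$ of $C^\circ$, where the $\lambda_j$ are
convex weights, $y_j\in C^\circ$ and $\zeta_j\in\omega(y_j;f)$. Take $\beta$
with $d(y_j,u)\leq\log\beta$ for all $j$, so that $f^k(y_j)\leq\beta x_k$ for
all $j$ and $k$. Then take $c>0$ with $\zeta-\beta cu\in C^\circ$.

Since the orbit of $u$ is precompact, $A:=\sup_ka_k$ is finite, and there is an
integer $p$ such that every $x_k$ is within $\|\cdot\|_u$-distance $c/2$ of one
of $x_0,\ldots,x_p$. Note that $A\geq a_0=1$. Choose $n_j>p$ with $f^{n_j}(y_j)$
so close to $\zeta_j$ that $\beta cu\leq\sum_j\lambda_jf^{n_j}(y_j)$. Then
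\[
cu\leq\sum_{j=1}^s\lambda_jx_{n_j}.
\]
Put $I:=\{n_1,\ldots,n_s\}$, $N:=\max I$ and
$L:=\max_{0\leq m\leq N}e^{d(x_m,u)}$.

To verify \eqref{eq:hyp}, let $n\in I$ and $k\geq N$. Pick $i\leq p$ with
$x_i\leq x_k+\frac c2u$, and set $m:=n-i$ and $l:=k-m$. As $1\leq m\leq N$, we
have $k-N\leq l<k$ and $d(x_k,x_l)\leq d(x_m,u)\leq\log L$. It follows that
\[
x_i\leq x_k+\tfrac c2u\leq\bigl(L+\tfrac c2b_l\bigr)x_l
\qquad\text{and}\qquad
x_l\leq Au\leq ALx_i.
\]
The mapping $f^m$ sends $x_i$ to $x_n$ and $x_l$ to $x_k$, so
\[
M(x_n/x_k)\leq e^{d(x_n,x_k)}\leq e^{d(x_i,x_l)}\leq AL+\tfrac c2b_l.
\]
By Lemma \ref{lem:rec}, with $K=AL$ and $\theta=c/2$, the sequence $(b_k)_k$ is
bounded. Now Lemma \ref{lem:fix} gives a fixed point of $f$, which is a
contradiction.
\end{proof}

\section{The spectral radius and weak upper bounds}\label{sec:radius}

Let $f\colon C^\circ\to C^\circ$ be order-preserving and homogeneous. Its
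\emph{(partial) spectral radius} is
\[
r_{C^\circ}(f):=\lim_{k\to\infty}
\bigl(\sup\{\|f^k(x)\|\colon x\in C^\circ,\ \|x\|\leq1\}\bigr)^{1/k}.
\]
Passing to an equivalent norm does not affect the limit. For the norm
$\|\cdot\|_u$ the supremum equals $a_k$, and $a_{k+l}\leq a_ka_l$ by
\eqref{eq:mon}. So the limit exists, and $r_{C^\circ}(f)=\lim_ka_k^{1/k}$ for
every choice of $u\in C^\circ$.

\begin{lemma}\label{lem:one}
If $r_{C^\circ}(f)=1$, then $a_k\geq1$ and $b_k\geq1$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Iterating $b_k^{-1}u\leq x_k\leq a_ku$ by means of \eqref{eq:mon} gives
$b_k^{-j}u\leq x_{jk}\leq a_k^ju$, and hence $b_k^{-j}\leq a_{jk}\leq a_k^j$ for
all $j\geq1$. Taking $j$-th roots and letting $j\to\infty$, we get
$b_k^{-1}\leq1\leq a_k$.
\end{proof}

A weak upper bound is now obtained by separating the orbit from $u+C^\circ$.

\begin{proposition}\label{prop:phi}
If $r_{C^\circ}(f)=1$, then for each $u\in C^\circ$ there exists
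$\varphi\in X^*$ such that $\varphi>0$ on $C^\circ$ and
$\varphi(x_n)\leq\varphi(u)$ for all $n\geq1$.
\end{proposition}

\begin{proof}
We claim that the convex hull of $\{x_n\colon n\geq1\}$ is disjoint from
$u+C^\circ$. If not, then $cu\leq w$ for some $c>1$ and some convex combination
$w$ of $x_1,\ldots,x_N$, say. For $1\leq n\leq N\leq k$ we apply $f^n$ to
$u\leq b_{k-n}x_{k-n}$ and find that
\[
M(x_n/x_k)\leq b_{k-n}.
\]
Lemma \ref{lem:rec}, with $K=0$ and $\theta=1$, gives $b_k\to0$. This
contradicts Lemma \ref{lem:one} and proves the claim.

The set $u+C^\circ$ is open and convex, so the Hahn-Banach theorem provides a
nonzero $\varphi\in X^*$ with $\varphi(x_n)\leq\varphi(u)+\varphi(y)$ for all
$n\geq1$ and $y\in C^\circ$. Replace $y$ by $ty$. Letting $t\to0$ gives
$\varphi(x_n)\leq\varphi(u)$, and letting $t\to\infty$ gives $\varphi(y)\geq0$.
As $C^\circ$ is open and $\varphi\neq0$, we have $\varphi>0$ on $C^\circ$.
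\end{proof}

\section{The Denjoy-Wolff theorem for Hilbert's metric}\label{sec:H}

In infinite dimensions the functional $\psi$ in \eqref{eq:g} is replaced by a
homogeneous function $q\colon C^\circ\to(0,\infty)$, and one considers
\begin{equation}\label{eq:gq}
g(x):=\frac{f(x)}{q(f(x))}\qquad\text{on }
\Sigma_q^\circ:=\{x\in C^\circ\colon q(x)=1\}.
\end{equation}
The next theorem treats all such normalizations at once.

\begin{theorem}\label{thm:Hgen}
Let $C$ be a normal closed cone with nonempty interior in a Banach space, and
let $f\colon C^\circ\to C^\circ$ be order-preserving and homogeneous with
$r_{C^\circ}(f)=1$. Assume that, for some $u\in C^\circ$, one of the following
holds:
\begin{enumerate}[(a)]
\item $\mathcal{O}(u;f)$ is norm bounded, and $f$ has the fixed point property
but no fixed point;
\item $\|f^k(u)\|\to\infty$ as $k\to\infty$.
\end{enumerate}
Then there is a convex set $\Omega\subseteq\partial C$ such that
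$\omega(x;g)\subseteq\Omega$ for every mapping $g$ of the form \eqref{eq:gq} and
every $x\in\Sigma_q^\circ$.
\end{theorem}

\begin{proof}
Let $\zeta\in\omega(x;g)$. By homogeneity $g^k(x)$ is a positive multiple of
$f^k(x)$, so $\zeta$ is the limit of points $z_i=t_if^{k_i}(x)\in C^\circ$ with
$t_i>0$ and $k_i\to\infty$. Take $\beta$ with $\beta^{-1}u\leq x\leq\beta u$.
Then $\beta^{-1}t_ix_{k_i}\leq z_i\leq\beta t_ix_{k_i}$ by \eqref{eq:mon}. The
first inequality gives $t_ia_{k_i}\leq\beta\|z_i\|_u$, and the convergent
sequence $(z_i)_i$ is bounded. So the second inequality yields a constant
$\gamma>0$ such that
\begin{equation}\label{eq:z}
0\leq z_i\leq\gamma\,x_{k_i}/a_{k_i}\qquad\text{for all }i.
\end{equation}

\emph{Case (a).} Let $A:=\sup_ka_k<\infty$ and consider the convex set
\[
\Omega:=\{w\in C\colon\textstyle\sup_nM(w/x_n)<\infty\}.
\]
If some $w\in\Omega$ were in $C^\circ$, then $b_n\leq M(u/w)M(w/x_n)$ would be
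bounded, and $f$ would have a fixed point by Lemma \ref{lem:fix}. So
$\Omega\subseteq\partial C$. Applying $f^n$ to $x_{k-n}\leq Au$ shows that
$x_k\leq Ax_n$ whenever $k\geq n$. Together with \eqref{eq:z} and Lemma
\ref{lem:one}, this gives $z_i\leq\gamma Ax_n$ for all large $i$. Hence
$\zeta\leq\gamma Ax_n$ for every $n$, and $\zeta\in\Omega$.

\emph{Case (b).} Let $\varphi$ be as in Proposition \ref{prop:phi}. The set
$\Omega:=C\cap\ker\varphi$ is convex and lies in $\partial C$. Since
$a_k\to\infty$, it follows from \eqref{eq:z} that
\[
0\leq\varphi(z_i)\leq\gamma\,\varphi(u)/a_{k_i}\to0.
\]
Hence $\varphi(\zeta)=0$, and $\zeta\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H}]
In finite dimensions $C$ is normal and $f$ has the fixed point property, so
Theorem \ref{thm:Hgen} applies with $q=\psi$. The convex set
$\{w\in\Omega\colon\psi(w)=1\}$ contains every $\omega(x;g)$, and it lies in
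$\{w\in\partial C\colon\psi(w)=1\}=\partial\Sigma_\psi^\circ$.
\end{proof}

\begin{remark}
Case (a) of Theorem \ref{thm:Hgen} contains \cite[Theorem 7.1]{LLNW}, where an
orbit of $f$ and the corresponding orbit of $g$ are both required to be
precompact. Case (b) contains \cite[Theorem 7.3]{LLNW}, which assumes in
addition that $f$ has converging approximate eigenvectors, that $\Sigma_q^\circ$
is bounded, and that an orbit of $g$ is precompact. Without some compactness the
sets $\omega(x;g)$ may, of course, be empty.

Like \cite{LLNW}, we do not settle the case in which $(\|f^k(u)\|)_k$ is
unbounded but does not tend to infinity. There the proof of case (b) still shows
that $C\cap\ker\varphi$ contains every limit of $g^{k_i}(x)$ along times $k_i$
with $\|f^{k_i}(u)\|\to\infty$.
\end{remark}

\end{document}
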